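\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Nstar}{\N^*}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\fin}{\mathit{fin}}
\newcommand{\RO}{\operatorname{RO}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\OCA}{\mathsf{OCA}}
\newcommand{\PFA}{\mathsf{PFA}}
\newcommand{\ZFC}{\mathsf{ZFC}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{A non-separable extremally disconnected remainder of $\N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct, in $\ZFC$, a non-separable extremally disconnected continuous
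image of~$\Nstar$; it even carries a strictly positive measure.
Thus some complete Boolean algebra that is not $\sigma$-centered always embeds
into~$\Pow(\omega)/\fin$.
\end{abstract}

\subjclass[2020]{Primary: 54G05. Secondary: 03E65, 06E10, 28A60, 54D40, 54D65}
\keywords{extremally disconnected, continuous image, $\Nstar$,
complete Boolean algebra, strictly positive measure, $\OCA$}

\maketitle

\section*{Introduction}

The \v{C}ech-Stone remainder $\Nstar$ of the natural numbers maps onto every
separable compact space and, by Parovi\v{c}enko's theorem~\cite{Par}, onto
every compact space of weight~$\aleph_1$.
Without the Continuum Hypothesis ($\CH$) it takes some work to find continuous
images of~$\Nstar$ (`$\Nstar$-images') that satisfy the countable chain
condition and yet are not separable.
Bell found one in~\cite{Bell}.
Drygier and Plebanek~\cite{DP} obtained an example with a strictly positive
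measure from $\mathfrak b=\mathfrak c$, and Borodulin-Nadzieja and
\.Zuchowski~\cite{BZ} produced such examples in~$\ZFC$.

For extremally disconnected spaces, the Stone spaces of complete Boolean
algebras, the evidence pointed the other way.
Under $\CH$ the Stone space of the measure algebra is a non-separable
extremally disconnected $\Nstar$-image, but Dow and Hart proved
in~\cite{DHmeasure} that the Open Colouring Axiom ($\OCA$) eliminates this
example.
Nor can one simply complete the algebras behind the earlier examples, because
an embedding into $\Pow(\omega)/\fin$ need not extend to the completion.
This left the following question:
\emph{is it consistent, say with $\OCA$ or the Proper Forcing Axiom, that every
extremally disconnected $\Nstar$-image is separable?}
In algebraic terms: can it be that every complete Boolean algebra that embeds
into $\Pow(\omega)/\fin$ already embeds into~$\Pow(\omega)$?
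The question is not ours. We know it from the circle of problems around
\cite{DHmeasure} and~\cite{Farah}, though we cannot point to its first
appearance in print.
We show that the answer is negative.

\begin{maintheorem}
There is an extremally disconnected $\Nstar$-image $E$ that carries a strictly
positive Radon measure and in which every countable set is nowhere dense.
\end{maintheorem}

So the theorem on the measure algebra has no analogue for complete algebras
with a strictly positive \emph{finitely} additive measure.
The same method gives an extremally disconnected $\Nstar$-image that is ccc but
fails even the $\sigma$-finite chain condition.
Both spaces are homeomorphic to retracts of~$\Nstar$.

Our starting point is the way in which Dow and Hart~\cite{DHH} rule out a map
from the remainder of the half line onto a certain separable continuum.
They extract from it a map of~$\Nstar$ onto~$\beta\omega$, use $\OCA$ to make
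that map trivial on a large piece, and then examine what happens over that
piece.
An infinite extremally disconnected compact space has many maps
onto~$\beta\omega$, so the same analysis applies to it.
The outcome, for a ccc $\Nstar$-image, is that every continuous map into a
metrizable space takes just countably many values on some dense set.
This condition excludes the measure algebra, and it also shows what a
counterexample should look like.
We build a space that satisfies a strong form of the condition, and then run
the analysis backwards: we start with $\aleph_1$ many trivial maps and glue them
into one surjection.

Section~\ref{sec.prelim} lists the results that we quote.
Section~\ref{sec.image} contains the two examples and the proof of the Main
Theorem; it uses no axioms beyond~$\ZFC$.
The consequence of~$\OCA$ just described is proved in Section~\ref{sec.oca},
and Section~\ref{sec.remarks} offers some comments and questions.

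\section{Preliminaries}\label{sec.prelim}

\subsection*{Stone spaces and measures}

Compact spaces are assumed to be Hausdorff.
We identify a Boolean algebra with the algebra of clopen sets of its Stone
space.
An \emph{embedding} is an injective homomorphism; it need not preserve infinite
suprema.
The Stone space of~$\B$ is an $\Nstar$-image iff $\B$ embeds
into~$\Pow(\omega)/\fin$, it is separable iff $\B$ is $\sigma$-centered, and it
is extremally disconnected iff $\B$ is complete.
The regular open sets of a space~$X$ form a complete Boolean algebra~$\RO(X)$,
in which finite meets are intersections.
`Almost all' means `all but finitely many'.

A family in a Boolean algebra has \emph{intersection number at least
$\varepsilon$} if for every finite sequence $b_1,\dots,b_m$ of its members,
repetitions allowed, there is a set~$I$ of at least $\varepsilon m$ indices
with $\bigwedge_{i\in I}b_i\neq0$.

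\begin{proposition}[Kelley~\cite{Kelley}]\label{prop.kelley}
If the set of non-zero elements of a Boolean algebra is a union of countably
many families with positive intersection numbers, then the algebra carries a
strictly positive finitely additive probability measure. \qed
\end{proposition}

Such a measure extends to a Radon measure on the Stone space that is strictly
positive, that is, positive on all non-empty open sets.

\subsection*{The Open Colouring Axiom}

We use Todor\v{c}evi\'c's version of~$\OCA$, from~\cite{Tod}.
It concerns a separable metrizable space~$\calX$ and an open set
$K_0\subseteq[\calX]^2$.
The axiom says that if no uncountable subset of~$\calX$ has all its pairs
in~$K_0$, then $\calX$ is covered by countably many sets that have no pairs
in~$K_0$.

\subsubsection*{Triviality of maps}

The next result is the Boolean form of \cite[Proposition~1.3]{DHH}, which is
derived there from \cite[Theorem~3.1]{DHmeasure}.
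It is used in Section~\ref{sec.oca} only.

\begin{proposition}[$\OCA$]\label{prop.trivial}
For every embedding of $\Pow(\omega)$ into $\Pow(\omega)/\fin$ there are an
infinite set $M\subseteq\omega$ and pairwise disjoint sets $C_n\subseteq\omega$,
for $n\in M$, such that each $A\subseteq M$ is sent to the class
of~$\bigcup_{n\in A}C_n$. \qed
\end{proposition}

\section{The image}\label{sec.image}

\subsection*{The example}

Let $G$ be the set of finite subsets of~$\omega_1$.
It is a group under symmetric difference, which we write as~$+$; its neutral
element~$0$ is the empty set.

Call a family $\calH\subseteq G$ \emph{summable} if
$\sum_{H\in\calH}2^{-|H|}<\infty$.
Summable families are countable.
For $s\in G$ and summable~$\calH$ put
$$
[s,\calH]=\{t\in G: s\subseteq t\text{ and }H\not\subseteq t
            \text{ for all }H\in\calH\}.
$$
This set is non-empty iff it contains~$s$, that is, iff no member of~$\calH$ is
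a subset of~$s$.
We have $G=[\emptyset,\emptyset]$ and
$[s,\calH]\cap[s',\calH']=[s\cup s',\calH\cup\calH']$, so these sets form a base
for a topology~$\tau$ on~$G$.

For $\xi<\omega_1$ put $X_\xi=\{t\in G:\xi\in t\}$.
Both $X_\xi=[\{\xi\},\emptyset]$ and
$G\setminus X_\xi=[\emptyset,\{\{\xi\}\}]$ are open.
Every basic set is an intersection of finite Boolean combinations of
the~$X_\xi$, hence it is clopen and belongs to $\RO(G,\tau)$.

Our space $E$ is the Stone space of $\RO(G,\tau)$.
It is compact and extremally disconnected.

\begin{lemma}\label{lemma.nwd}
Every countable subset of $E$ is nowhere dense.
\end{lemma}

\begin{proof}
Let $\{u_n:n\in\omega\}$ be a set of ultrafilters of $\RO(G,\tau)$ and let
$[s,\calH]$ be non-empty.
We find a non-empty basic subset of $[s,\calH]$ that belongs to no~$u_n$.

Put $Z_n=\{\xi:X_\xi\in u_n\}$.
Choose $\delta<\omega_1$ outside $\bigcup\calH$ and outside all those $Z_n$
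that are finite.
Whenever $Z_n$ is infinite choose a subset $H_n$ of
$Z_n\setminus(s\cup\{\delta\})$ with $n+1$ elements.
Let $\calH'$ consist of the members of~$\calH$ and the sets~$H_n$.
This family is summable and none of its members is a subset
of~$s\cup\{\delta\}$.
So $B=[s\cup\{\delta\},\calH']$ is a non-empty subset of~$[s,\calH]$.

If $Z_n$ is finite then $B\subseteq X_\delta$ and $X_\delta\notin u_n$.
If $Z_n$ is infinite then $B$ is disjoint from $\bigcap_{\xi\in H_n}X_\xi$,
which belongs to~$u_n$.
In either case $B\notin u_n$.
\end{proof}

\begin{lemma}\label{lemma.measure}
The space $E$ carries a strictly positive Radon measure.
In particular $\tau$ is ccc.
\end{lemma}

\begin{proof}
Let $\lambda$ be the coin-tossing product measure on~$\Pow(\omega_1)$ and put
$$
K(s,\calH)=\{z\subseteq\omega_1: s\subseteq z\text{ and }H\not\subseteq z
            \text{ for all }H\in\calH\}.
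$$
This is a countable intersection of sets that depend on finitely many
coordinates, so it is measurable.

We claim that $\lambda(K(s,\calH))>0$ if $[s,\calH]$ is non-empty.
Take a finite $\calH_0\subseteq\calH$ such that
$\sum_{H\in\calH\setminus\calH_0}2^{-|H|}<2^{-|s|-1}$.
Put $r=s\cup\bigcup\calH_0$ and $R=\{z:z\cap r=s\}$.
No $z\in R$ includes a member of~$\calH_0$, for that member would be a subset
of~$s$.
For any other $H\in\calH$ the conditional probability of $H\subseteq z$,
given~$R$, is $0$ if $H$ meets $r\setminus s$, and is
$2^{-|H\setminus s|}\le2^{|s|-|H|}$ otherwise.
It follows that $\lambda(K(s,\calH))\ge\frac12\lambda(R)>0$.

For $n\ge1$ let $\mathcal U_n$ be the family of regular open sets that include
some $[s,\calH]$ with $\lambda(K(s,\calH))\ge\frac1n$.
By the claim every non-empty regular open set belongs to some~$\mathcal U_n$.
Let $U_1,\dots,U_m\in\mathcal U_n$, with witnesses $(s_i,\calH_i)$.
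The sum of the characteristic functions of the sets $K(s_i,\calH_i)$ has
integral at least~$m/n$.
So there is a $z$ for which $I=\{i:z\in K(s_i,\calH_i)\}$ has at least $m/n$
elements.
The finite set $\bigcup_{i\in I}s_i$ is a subset of~$z$, and therefore it
belongs to $[s_i,\calH_i]$, and to~$U_i$, for all $i\in I$.
Thus $\mathcal U_n$ has intersection number at least~$\frac1n$ and
Proposition~\ref{prop.kelley} applies.

Since $\tau$ has a base of regular open sets it is ccc.
\end{proof}

\begin{lemma}\label{lemma.translate}
Every translation of $G$ is a homeomorphism for~$\tau$.
\end{lemma}

\begin{proof}
Translations are compositions of the involutions $t\mapsto t+\{\xi\}$, so it
suffices to show that $[s,\calH]+\{\xi\}$ is always open.
Put
$$
B_1=\bigl[s\setminus\{\xi\},\{H\setminus\{\xi\}:H\in\calH\}\bigr].
$$
Deleting $\xi$ at most doubles the sum associated with~$\calH$, so $B_1$ is a
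basic set.
Put $B_0=\emptyset$ if $\xi\in s$, and $B_0=[s,\{H\in\calH:\xi\notin H\}]$
otherwise.
Then $[s,\calH]=(B_1\cap X_\xi)\cup(B_0\setminus X_\xi)$.
Translation by~$\{\xi\}$ leaves $B_0$ and $B_1$ invariant and interchanges
$X_\xi$ and its complement.
Hence $[s,\calH]+\{\xi\}$ is the open set
$(B_1\setminus X_\xi)\cup(B_0\cap X_\xi)$.
\end{proof}

\subsection*{Gluing trivial maps}

A sequence $\psi$ of ultrafilters of a Boolean algebra determines a `trivial'
homomorphism into~$\Pow(\omega)/\fin$, which sends $b$ to the class of
$\{k:b\in\psi(k)\}$.
By Lemma~\ref{lemma.nwd} no such homomorphism is injective on~$\RO(G,\tau)$.
The next proposition allows us to use $\aleph_1$ many sequences instead of one.
The recursion in its proof is of a familiar kind; compare Dow's construction of
a non-trivial copy of~$\Nstar$ in~\cite{Dow}.

\begin{proposition}\label{prop.glue}
Let the Boolean algebra $\B$ be the union of an increasing sequence
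$\langle\B_\alpha:\alpha<\omega_1\rangle$ of subalgebras.
Assume that its Stone space has a dense subset~$D$ such that
$\{d\cap\B_\alpha:d\in D\}$ is countable for every~$\alpha$.
Then $\B$ embeds into~$\Pow(\omega)/\fin$.
\end{proposition}

\begin{proof}
For $d,e\in D$ write $d\sim_\alpha e$ if $d\cap\B_\alpha=e\cap\B_\alpha$.
This equivalence relation has countably many classes and it refines
$\sim_\beta$ for $\beta\le\alpha$.
We construct maps $\psi_\alpha:\omega\to D$ such that
\begin{enumerate}
\item[(a)] every $\sim_\alpha$-class has an infinite preimage
           under~$\psi_\alpha$, and
\item[(b)] if $\beta<\alpha$ then $\psi_\alpha(k)\sim_\beta\psi_\beta(k)$ for
           almost all~$k$.
\end{enumerate}
Let $\psi_0$ be any map that satisfies~(a).

Let $\alpha>0$.
Take ordinals $\alpha_0\le\alpha_1\le\cdots$ below~$\alpha$ such that every
$\beta<\alpha$ is at most some~$\alpha_i$; if $\alpha$ is a successor then a
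constant sequence will do.
Take a sequence $\langle d_i:i\in\omega\rangle$ in~$D$ that visits every
$\sim_\alpha$-class infinitely often.
By (a) and~(b) for the earlier maps we can choose $k_0<k_1<\cdots$ such that
$\psi_{\alpha_i}(k_i)\sim_{\alpha_i}d_i$ and
$$
\psi_{\alpha_i}(k)\sim_{\alpha_j}\psi_{\alpha_j}(k)
\qquad\text{whenever $j\le i$ and $k\ge k_i$.}
$$
Define $\psi_\alpha(k_i)=d_i$, define $\psi_\alpha(k)=\psi_{\alpha_i}(k)$ for
$k_i<k<k_{i+1}$, and define $\psi_\alpha$ arbitrarily below~$k_0$.
The values at the~$k_i$ take care of~(a).
If $k_i\le k<k_{i+1}$ then $\psi_\alpha(k)\sim_{\alpha_i}\psi_{\alpha_i}(k)$.
Hence $\psi_\alpha(k)\sim_{\alpha_j}\psi_{\alpha_j}(k)$ for all~$j$ and all
$k\ge k_j$.
Given $\beta<\alpha$ we apply this to a $j$ with $\beta\le\alpha_j$, and (b)
follows from the inductive hypothesis.

For $b\in\B_\alpha$ let $\Psi(b)$ be the class of $\{k:b\in\psi_\alpha(k)\}$.
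By~(b) this does not depend on~$\alpha$.
The map $\Psi$ is a homomorphism on each~$\B_\alpha$, hence on~$\B$.
A non-zero $b\in\B_\alpha$ belongs to some $d\in D$, and so to all members of
the $\sim_\alpha$-class of~$d$.
By~(a) we get $\Psi(b)\neq0$.
\end{proof}

\subsection*{A map from $\Nstar$ onto $E$}

Say that $\alpha<\omega_1$ \emph{supports} a subset $X$ of~$G$ if $X+t=X$ for
all $t\in G$ with $t\cap\alpha=\emptyset$.

The dense set that we need will be the orbit of a single ultrafilter.
This device is due to Van Douwen, who used it in the absolutes of Cantor cubes
to embed $P$-spaces into extremally disconnected spaces; see~\cite{DvM} and the
account in~\cite{HvM}.

\begin{proposition}\label{prop.group}
Let $\rho$ be a ccc topology on~$G$ for which all translations are
homeomorphisms.
Assume that $\rho$ has a base each of whose members is supported by a countable
ordinal.
Then $\RO(G,\rho)$ embeds into~$\Pow(\omega)/\fin$.
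\end{proposition}

\begin{proof}
Put $\B=\RO(G,\rho)$.
For every $s\in G$ the map $U\mapsto U+s$ is an automorphism of~$\B$.
Hence the members of~$\B$ that are supported by~$\alpha$ form a
subalgebra~$\B_\alpha$, and these subalgebras increase with~$\alpha$.

Let $U\in\B$ and take a maximal disjoint family of non-empty basic subsets
of~$U$.
The family is countable, so its union~$V$ is supported by some
$\alpha<\omega_1$.
By maximality $U$ is the interior of the closure of~$V$.
Every homeomorphism that maps $V$ onto itself therefore maps $U$ onto itself,
and so $U\in\B_\alpha$.
This shows that $\B=\bigcup_\alpha\B_\alpha$.

Let $u$ be an ultrafilter of~$\B$ that contains all regular open neighbourhoods
of~$0$.
For $s\in G$ consider the ultrafilter
$$
u_s=\{U\in\B:U+s\in u\}.
$$
If $s\in U$ then $0\in U+s$, so that $U\in u_s$.
Thus $D=\{u_s:s\in G\}$ is dense in the Stone space of~$\B$.
If $U\in\B_\alpha$ then
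$$
U+s=U+(s\setminus\alpha)+(s\cap\alpha)=U+(s\cap\alpha).
$$
So $u_s\cap\B_\alpha$ depends on $s\cap\alpha$ only.
As $\alpha$ has just countably many finite subsets,
Proposition~\ref{prop.glue} applies.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The set $[s,\calH]$ is supported by every $\alpha<\omega_1$ that includes the
countable set $s\cup\bigcup\calH$.
By Lemmas \ref{lemma.measure} and~\ref{lemma.translate} the topology~$\tau$
satisfies the other assumptions of Proposition~\ref{prop.group} as well.
Hence $E$ is an $\Nstar$-image.
Its remaining properties are given by Lemmas \ref{lemma.nwd}
and~\ref{lemma.measure}.
\end{proof}

\subsection*{A second example}

A Boolean algebra satisfies the \emph{$\sigma$-finite chain condition} if its
non-zero elements can be divided into countably many families, none of which
contains an infinite disjoint subfamily.
This holds if the algebra is $\sigma$-linked or carries a strictly positive
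measure.
The next example is modelled on Todor\v{c}evi\'c's orderings by converging
sequences from~\cite{TodBorel}; see also~\cite{BPT}.

\begin{theorem}\label{thm.second}
There is a complete ccc Boolean algebra that embeds into $\Pow(\omega)/\fin$
and does not satisfy the $\sigma$-finite chain condition.
\end{theorem}

\begin{proof}
The subsets of~$\omega_1$ of order type less than~$\omega^2$ form an
ideal~$\mathcal I$.
The subgroups $\{t:t\cap L=\emptyset\}$, for $L\in\mathcal I$, form a local
base at~$0$ for a group topology~$\rho$ on~$G$.
Their cosets are clopen and form a base for~$\rho$.
These cosets are precisely the sets
$$
\langle s,L\rangle=\{t\in G:s\subseteq t\text{ and }t\cap L=\emptyset\},
$$
where $s\in G$ and $L\in\mathcal I$ are disjoint.
Each of them is supported by a countable ordinal.

To see that $\rho$ is ccc let $\langle s_i,L_i\rangle$, for $i<\omega_1$, be
basic sets.
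If two of the $s_i$ are equal then the corresponding sets meet.
Otherwise we thin out the family so that the $s_i$ form a $\Delta$-system with
root~$r$, each $s_j\setminus r$ is non-empty, and $s_j\setminus r$ lies above
$s_i\cup L_i$ whenever $i<j$.
The root is disjoint from all~$L_i$, so $s_j\cap L_i=\emptyset$ for $i<j$.
Now let $j=\omega^2$.
Because of its order type $L_j$ cannot meet $s_i\setminus r$ for all $i<j$.
So for some $i<j$ we also have $s_i\cap L_j=\emptyset$, and then $s_i\cup s_j$
belongs to both $\langle s_i,L_i\rangle$ and $\langle s_j,L_j\rangle$.
By Proposition~\ref{prop.group} the algebra $\RO(G,\rho)$ embeds
into~$\Pow(\omega)/\fin$.

Suppose that the families $\mathcal U_n$, for $n\in\omega$, witness the
$\sigma$-finite chain condition.
Let $\gamma_0=0$.
Given $\gamma_n$, consider the members of~$\mathcal U_n$ of the form
$\langle\{\delta\},L\rangle$ with $\delta\ge\gamma_n$, and take a maximal
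disjoint family~$\mathcal V_n$ of these.
It is finite, possibly empty.
Let $H_n$ be the finite set of ordinals~$\delta$ that occur in it, and choose a
countable $\gamma_{n+1}>\gamma_n$ with $H_n\subseteq\gamma_{n+1}$.

The set $L=\bigcup_nH_n$ has order type at most~$\omega$ and does not contain
$\delta=\sup_n\gamma_n$.
So $\langle\{\delta\},L\rangle$ belongs to some~$\mathcal U_n$.
Since $H_n\subseteq L$ it is disjoint from all members of~$\mathcal V_n$, which
contradicts the maximality of that family.
\end{proof}

\section{A consequence of $\OCA$}\label{sec.oca}

The hypothesis of Proposition~\ref{prop.glue} implies that every continuous map
from the Stone space into a metrizable space takes only countably many values
on~$D$, because such a map factors through the Stone space of a countable
subalgebra.
We now show that under~$\OCA$ every extremally disconnected ccc $\Nstar$-image
behaves in this way, except that the dense set may depend on the map.
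The theorem is a general form of the obstruction found for the measure algebra
in~\cite{DHmeasure}.

\begin{theorem}[$\OCA$]\label{thm.oca}
Let $Y$ be an extremally disconnected ccc $\Nstar$-image and let $f$ be a
continuous map from~$Y$ into a metrizable space.
Then $f[D]$ is countable for some dense subset $D$ of~$Y$.
\end{theorem}

\subsection*{A uniformization lemma}

The following lemma is a local relative of the theorem of De Bondt, Farah and
Vignati on coordinate-respecting maps~\cite{DFV}.
The use of branches of a tree in the colouring goes back to
Veli\v{c}kovi\'c~\cite{Vel}.

\begin{lemma}[$\OCA$]\label{lemma.uniform}
Let $M$ be countably infinite and let $P$ and $Q$ be non-empty countable sets.
Let $F:P^M\to Q^M$ be such that
$$
\{n:x(n)=y(n)\text{ and }F(x)(n)\neq F(y)(n)\}
$$
is finite for all $x$ and~$y$.
Then there are an infinite $L\subseteq M$ and a map $h:L\times P\to Q$ such
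that every $x\in P^M$ satisfies $F(x)(n)=h(n,x(n))$ for almost all $n\in L$.
\end{lemma}

\begin{proof}
We identify $M$ with the tree~$2^{<\omega}$ and regard branches as sets of
nodes.
For every partial function~$x$ from~$M$ to~$P$ choose a total extension~$x'$
and let $F(x)$ be the restriction of~$F(x')$ to~$\dom x$.
If $x\subseteq z$ then $F(x)$ and $F(z)$ agree at almost all points of~$\dom x$.

Let $\calX$ be the set of partial functions whose domain is an infinite chain,
and let $b(x)$ be the branch that includes~$\dom x$.
We give $\calX$ a separable metrizable topology by identifying $x$ with the
point $\langle b(x),x,F(x)\rangle$ of
$$
2^M\times(P\cup\{*\})^M\times(Q\cup\{*\})^M.
$$
Here all factors are discrete and $*$ stands for `undefined'.
Put $\{x,y\}$ in~$K_0$ if $b(x)\neq b(y)$, $x\cup y$ is a function, and
$F(x)\cup F(y)$ is not a function.
Distinct branches have a finite intersection, so membership of~$K_0$ is
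witnessed by finitely many coordinates and $K_0$ is open.

Suppose that all pairs from an uncountable $\mathcal Y\subseteq\calX$ are
in~$K_0$.
Then some $z\in P^M$ extends all members of~$\mathcal Y$.
For $x\in\mathcal Y$ the set $F(x)\setminus F(z)$ is a finite subset of
$M\times Q$, so it is the same for two distinct $x,y\in\mathcal Y$.
But then $F(x)\cup F(y)$ is a function, a contradiction.
By $\OCA$ we can write $\calX=\bigcup_{j\in\omega}\calX_j$, where no~$\calX_j$
has a pair in~$K_0$.

For every $j$ and every finite partial function~$p$ that has an extension
in~$\calX_j$ choose one such extension~$y_{j,p}$.
Let $L$ be a branch different from the countably many branches~$b(y_{j,p})$.
Let $N_{j,p}$ be the finite set $L\cap b(y_{j,p})$, or the empty set if
$y_{j,p}$ is not defined.
Suppose that
$$
x\in\calX_j,\qquad p\subseteq x,\qquad \dom x\subseteq L
\qquad\text{and}\qquad \dom x\cap N_{j,p}\subseteq\dom p.
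\eqno(*)
$$
Then $y_{j,p}$ is defined, its branch differs from~$b(x)$, and $x\cup y_{j,p}$
is a function.
As the pair is not in~$K_0$, we find that $(*)$ implies that $F(x)$ and
$F(y_{j,p})$ agree on~$\dom p$.

For each $j$ and each finite partial function~$p$ define
$h_{j,p}:L\times P\to Q$ by
$$
h_{j,p}(n,v)=F\bigl(y_{j,\,p\cup\{\langle n,v\rangle\}}\bigr)(n)
$$
if the right-hand side is defined, and arbitrarily otherwise.
We show that one of these countably many maps is as required.

If not, then for each pair $\langle j,p\rangle$ there are $x_{j,p}\in P^M$ and
an infinite $A_{j,p}\subseteq L$ such that
$F(x_{j,p})(n)\neq h_{j,p}(n,x_{j,p}(n))$ for all $n\in A_{j,p}$.
Shrink the $A_{j,p}$ to pairwise disjoint infinite sets and let $z\in P^M$
agree with each $x_{j,p}$ on~$A_{j,p}$.
By our assumption on~$F$, for every $\langle j,p\rangle$ there are infinitely
many $n\in L$ with $F(z)(n)\neq h_{j,p}(n,z(n))$.

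Let $\langle j_i:i\in\omega\rangle$ list every natural number infinitely often
and let $p_0=\emptyset$.
Given $p_0,\dots,p_i$, choose $n_i\in L$ outside the finite set
$\dom p_i\cup\bigcup_{l<i}N_{j_l,p_{l+1}}$ such that
$$
F(z)(n_i)\neq h_{j_i,p_i}(n_i,z(n_i)),
$$
and put $p_{i+1}=p_i\cup\{\langle n_i,z(n_i)\rangle\}$.
The function $x=\bigcup_ip_i$ belongs to some~$\calX_j$.
If $j_i=j$ then $(*)$ holds with $p=p_{i+1}$, and hence
$$
F(x)(n_i)=F(y_{j,p_{i+1}})(n_i)=h_{j,p_i}(n_i,z(n_i))\neq F(z)(n_i).
$$
This happens for infinitely many~$i$, which is impossible because
$x\subseteq z$.
\end{proof}

\subsection*{Over the trivial piece}

We turn to the proof of Theorem~\ref{thm.oca}.
Let $\B$ be the clopen algebra of~$Y$ and fix a map $\Phi:\B\to\Pow(\omega)$
that induces an embedding into~$\Pow(\omega)/\fin$.
For each $m$ take a finite clopen partition of~$Y$ into sets whose images
under~$f$ have diameter less than~$2^{-m}$.
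These partitions generate a countable subalgebra~$\A$ of~$\B$, and $f$ is
constant on $\bigcap v$ for every ultrafilter~$v$ of~$\A$.

Call a clopen set \emph{good} if it has a dense subset on which $f$ takes only
countably many values.
It suffices to show that every non-empty clopen set~$W$ has a non-empty good
subset, for then a maximal disjoint family of non-empty good sets is countable
and has a dense union.

We may assume that $W$ has no isolated points.
Take a maximal disjoint family $\{a_n:n\in\omega\}$ of non-empty clopen subsets
of~$Y$ with $a_n\subseteq W$ for $n\ge1$.
The map $A\mapsto a_A=\bigvee_{n\in A}a_n$ embeds $\Pow(\omega)$ into~$\B$.
Proposition~\ref{prop.trivial} gives an infinite set~$M$, from which we
omit~$0$, and pairwise disjoint sets~$C_n$ such that
$$
\Phi(a_A)=^*\bigcup_{n\in A}C_n\qquad\text{for all }A\subseteq M.
\eqno(\dag)
$$
For $x\in\B^M$ and $n\in M$ put
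$$
\bar x=\bigvee_{m\in M}\bigl(x(m)\wedge a_m\bigr)
\qquad\text{and}\qquad
F(x)(n)=\Phi(\bar x)\cap C_n.
$$
The map $x\mapsto\bar x$ is a homomorphism from~$\B^M$ to the algebra of clopen
subsets of~$a_M$.
For all $x,y\in\B^M$ we have the following.
\begin{enumerate}
\item $F(x)(n)=^*\Phi(x(n)\wedge a_n)$ for every~$n$.
\item $F(x\wedge y)(n)=F(x)(n)\cap F(y)(n)$ and
      $F(\neg x)(n)=C_n\setminus F(x)(n)$ for almost all~$n$.
\item $F(x)(n)=F(y)(n)$ for almost all $n$ in $A=\{m:x(m)=y(m)\}$.
\end{enumerate}
Indeed, (1) holds because $\bar x\wedge a_n=x(n)\wedge a_n$.
Statement~(2) holds because $x\mapsto\Phi(\bar x)$ is a homomorphism into
$\Pow(\bigcup_nC_n)$ modulo finite sets, and a finite set meets only finitely
many~$C_n$.
For~(3) note that $\bar x\wedge a_A=\bar y\wedge a_A$, so that by~$(\dag)$ the
symmetric difference of $\Phi(\bar x)$ and $\Phi(\bar y)$ has only finitely
many points in $\bigcup_{n\in A}C_n$.

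By~(1) the values $F(x)(n)$, for $x\in\A^M$ and $n\in M$, form a countable set.
By~(3) we can apply Lemma~\ref{lemma.uniform} to the restriction of~$F$
to~$\A^M$.
We obtain an infinite $L\subseteq M$ and maps $h_n:\A\to\Pow(\omega)$ such that
$$
F(x)(n)=h_n(x(n))\qquad\text{for every $x\in\A^M$ and almost all $n\in L$.}
\eqno(\ddag)
$$
For almost all $n\in L$ the map $h_n$ is a homomorphism into~$\Pow(C_n)$.
Otherwise, for infinitely many~$n$ we could pick $x(n),y(n)\in\A$ with
$h_n(x(n)\wedge y(n))\neq h_n(x(n))\cap h_n(y(n))$ or
$h_n(\neg x(n))\neq C_n\setminus h_n(x(n))$, and then $(\ddag)$ would
contradict~(2).
We remove the exceptional~$n$ from~$L$.

For $n\in L$ and $k\in C_n$ we now have an ultrafilter
$v_k=\{c\in\A:k\in h_n(c)\}$ of~$\A$.
The map $f$ is constant on the closed set $Y_k=\bigcap v_k$.
We claim that for some $n\in L$ the set $\bigcup_{k\in C_n}Y_k$ meets every
non-empty clopen subset of~$a_n$.
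This makes $a_n$ a good subset of~$W$ and finishes the proof.

Suppose instead that for every $n\in L$ there is a non-empty clopen
$y(n)\subseteq a_n$ that is disjoint from $\bigcup_{k\in C_n}Y_k$.
Put $y(n)=0$ for $n\in M\setminus L$.
By~(1) the set $F(y)(n)$ is infinite for $n\in L$; pick $k_n$ in it.
Since $y(n)$ is disjoint from~$Y_{k_n}$, compactness provides
$x(n)\in v_{k_n}$ with $x(n)\wedge y(n)=0$.
Put $x(n)=0$ for $n\in M\setminus L$.
By~$(\ddag)$ we have $k_n\in h_n(x(n))=F(x)(n)$ for almost all $n\in L$.
The $k_n$ are distinct, so $\Phi(\bar x)\cap\Phi(\bar y)$ is infinite.
But $\bar x\wedge\bar y=0$, a contradiction. \qed

\section{Further remarks}\label{sec.remarks}

\subsection{Comments on the construction}

Theorem~\ref{thm.oca} explains why $E$ escapes the fate of the measure algebra.
Let $f$ be the natural map from the Stone space of the measure algebra
of~$2^\omega$ onto~$2^\omega$.
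A countable subset of~$2^\omega$ lies in an open set of measure less than~$1$,
so its preimage under~$f$ is not dense.
This recovers the main result of~\cite{DHmeasure}.

The algebra $\RO(G,\tau)$ also comes from closed sets of positive measure,
namely the sets $K(s,\calH)$, but in each of these the finite sets are dense.
Seen from any countable set of coordinates there are only countably many finite
sets, and this yields the map from~$\Nstar$.
On the other hand any countably many finite sets avoid some coordinate~$\delta$,
and this is what Lemma~\ref{lemma.nwd} exploits.

\subsection{Retracts}

By Gleason's theorem~\cite{Gleason} a continuous surjection
$\varphi:\Nstar\to E$ has a continuous right inverse~$e$, and $e\circ\varphi$
retracts $\Nstar$ onto a copy of~$E$.
The same holds for the Stone space of the algebra in Theorem~\ref{thm.second}.

Hart and Van Mill ask in~\cite{HvM} for a description of the retracts
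of~$\Nstar$, and in particular whether the separable ones are retracts
of~$\beta\N$.
We do not answer that question.
Our examples do show, in~$\ZFC$, that a ccc retract of~$\Nstar$ need not even
be a continuous image of~$\beta\N$.

\subsection{Other images}

The dense set in the proof of Proposition~\ref{prop.group} is indexed by~$G$,
so both of our spaces have density exactly~$\aleph_1$.
A weaker form of the original question therefore survives.

\begin{question}
Does $\PFA$ imply that every extremally disconnected $\Nstar$-image has density
at most~$\aleph_1$?
\end{question}

No strictly positive measure~$\mu$ on~$E$ has countable Maharam type.
If one did, there would be a $\delta$ such that $X_\delta$ is a limit in measure
of infinitely many other~$X_\xi$.
We could then choose sets $H_n$ with $n+1$ elements, not containing~$\delta$,
such that $\mu\bigl(X_\delta\setminus\bigcap_{\xi\in H_n}X_\xi\bigr)$ tends
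to~$0$.
The non-empty basic set $[\{\delta\},\{H_n:n\in\omega\}]$ would have measure
zero.

\begin{question}
Does $\OCA$ imply that an extremally disconnected $\Nstar$-image with a strictly
positive measure of countable Maharam type is separable?
\end{question}

\end{document}
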